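\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{lem}{\bf Lemma}[section]
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{cor}{\bf Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\hs}{\mathcal{H}}

\begin{document}
\large

\title{Krichever map and Euler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}\large
We give a short proof of the formula of Liou and Schwarz for the
action of the Krichever map on the equivariant cohomology of the Sato
Grassmannian. Each multiplicative generator is identified with an
Euler class on a suitable open set, so that the Thom isomorphism and
the Whitney formula suffice.
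\end{abstract}

\section{Introduction}

We consider the Krichever map $k_q$, which assigns to a pointed curve
with a local coordinate the point of the Sato Grassmannian formed by
the boundary values of $q$-differentials. This map commutes with
rotations of the coordinate. The $S^1$-equivariant cohomology of a
component $\Gr_d(\hs)$ of the Grassmannian is generated over
$H^*_{S^1}(pt)$ by Schubert classes $C_1,C_2,\dots$, and the main
theorem of Liou and Schwarz \cite[Theorem 3.1]{LS} expresses
$k_q^*C_r$, $q>1$, through the psi-class and the lambda-classes. We
prove this theorem by a more direct route, together with its
companions for $q=1$ and for general line bundles
\cite[Theorems 3.3 and 3.5]{LS}.

The proof in \cite{LS} passes to a large open subset $\Gr_d^l$,
$l\gg0$, applies the Porteous formula there, and then descends to
$l=0$, with separate calculations for $r\leq d$ and $r>d$. Later
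work treats all Schubert classes and uses more: the Kempf--Laksov
formula and shifted Schur functions in \cite{LS2}, \cite{LS3}, and
double Schubert polynomials for the algebraic version of the
Grassmannian in \cite{LLS}, \cite{And}.

The point of the present paper is that $l$ should be taken as small as
possible, namely $l=r-d$ (this number may be negative). The complement
of this open set is the next Schubert cycle; it has codimension $r+1$
and cannot be seen in degree $2r$. On the open set itself the $r$-th
cycle is smooth and is the zero set of a section of a bundle of rank
$r$. So $C_r$ is an Euler class there, and the theorem is obtained by
expanding it. For $r>d$ nothing has to be calculated: the cycle misses
the image of $k_q$, and the sum given in \cite{LS} for this range
vanishes term by term. We need no formula for degeneracy loci, no
resolution of singularities, no localization, and no description of
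the cohomology ring. One explicit tubular neighborhood takes care of
the infinite dimension.

The open sets and the kernel bundles that we use are taken from
\cite{LS}, and the identity in Lemma \ref{key} is an instance of the
Porteous formula; only its derivation is different. The ideas behind
the derivation are classical. Reducing a Chern class to an Euler class
by a restriction that is bijective in the relevant degree goes back to
obstruction theory (compare \cite[\S14]{MS}). Classes of degeneracy
loci of Fredholm operators were studied by Koschorke \cite{Ko}; see
also \cite[\S9]{AS}. Adding strata of finite codimension one at a time
by means of the equivariant Thom isomorphism is the method of Atiyah
and Bott \cite{AB}, and it was applied to degeneracy loci by Feh\'er
and Rim\'anyi \cite{FR}.

\section{Preliminaries}

\subsection{Sato Grassmannian}
Put $\hs=L^2(S^1)$. For $m\in\mb Z$ let $V_m$ be the closed span of
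$\{z^i:i\geq m\}$ and let $\ell_m=\mb Cz^m$, so that
$V_m=\ell_m\oplus V_{m+1}$. Write $\hs_+=V_0$ and $\hs_-=V_0^\perp$.
A closed subspace $W\subset\hs$ is a point of $\Gr_d(\hs)$ if its
orthogonal projection to $\hs_+$ is compact and its orthogonal
projection to $\hs_-$ is Fredholm of index $d$. The distance between
two points is the norm of the difference of the orthogonal projectors
onto them. An invertible operator that differs from the identity by an
operator of finite rank preserves $\Gr_d(\hs)$.\footnote{Only such
operators and rotations are used below, so the argument applies
equally to the Hilbert--Schmidt version of the Grassmannian.}

For $W\in\Gr_d(\hs)$ the map $W\to\hs/V_{d-n}$ is Fredholm of index
$n$. For $n\geq0$ we define
\begin{equation*}
X_n=\{W\in\Gr_d(\hs):W+V_{d-n}=\hs\},\qquad F_n(W)=W\cap V_{d-n}.
\end{equation*}
(In \cite{LS} the set $X_n$ is denoted by $\Gr_d^{n-d}$.) In a
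continuous family of Fredholm operators the surjective ones form an
open set, over which the kernels form a vector bundle. Hence $X_n$ is
open and $F_n$ is a bundle of rank $n$ over it. The sets
$X_0\subset X_1\subset\cdots$ cover $\Gr_d(\hs)$, because the
subspaces $W+V_{d-n}$ are closed, have finite codimension, and
increase to a dense subspace of $\hs$.

\subsection{Moduli Spaces and the Krichever Map}
A point of $\widehat{\mc M}_g$ is a triple $(C,p,z)$: a smooth compact
curve of genus $g$, a point on it, and a coordinate that identifies a
closed disk $D\subset C$ with the unit disk and vanishes at $p$. A
point of $\widehat{\mc F}_{g,h}$ includes in addition a line bundle
$L$ of degree $h$ and a trivialization $\phi$ of $L$ over $D$. The
Krichever map
\begin{equation*}
k:\widehat{\mc F}_{g,h}\to\Gr_d(\hs),\qquad d=h-g+1,
\end{equation*}
sends $(C,p,z,L,\phi)$ to the closure $W$ of the space of boundary
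values on $\partial D$ of holomorphic sections of $L$ outside $D$. The
kernel and the cokernel of $W\to\hs/\hs_+$ are $H^0(C,L)$ and
$H^1(C,L)$ \cite[Proposition 6.1 and its proof]{SW}. Replacing $L$ by
$L(-mp)$ replaces $W$ by $z^{-m}W$, therefore
\begin{equation}\label{coh}
W\cap V_m=H^0(C,L(-mp)),\qquad \hs/(W+V_m)\cong H^1(C,L(-mp)).
\end{equation}
The choice $L=K_C^{\otimes q}$, $\phi=dz^{q}$ gives the map
$k_q:\widehat{\mc M}_g\to\Gr_{d_q}(\hs)$ with $d_q=(2q-1)(g-1)$.

\subsection{The Equivariant Cohomology}
We write $T=S^1$ and $H_T^*(X)=H^*(ET\times_TX;\mb C)$. Equivariant
Chern classes are denoted by $c_j^T$, and $u$ is the first Chern class
of the character $t\mapsto t$.

Let $Y$ be a closed invariant subset of $X$. By a tubular neighborhood
of $Y$ we mean an equivariant homeomorphism $\tau$ from an equivariant
complex vector bundle over $Y$, of some rank $n$, onto an open subset
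of $X$, which is the identity on the zero section. Excision and the
Thom isomorphism \cite[\S10]{MS} then give
$H_T^i(X,X\setminus Y)\cong H_T^{i-2n}(Y)$. By the exact sequence of
the pair,
\begin{equation}\label{thom}
H_T^i(X)\to H_T^i(X\setminus Y)\quad\text{is bijective for }i\leq2n-2.
\end{equation}
The dual class $[Y]\in H_T^{2n}(X)$ is the image of the Thom class; it
restricts to zero on $X\setminus Y$. Suppose that $Y$ is the zero set
of an invariant section $s$ of a bundle $N$ over $X$, that the domain
of $\tau$ is $N|_Y$, and that $s\circ\tau$ is identified with the
tautological section $v\mapsto v$. Then $s$ pulls the Thom class of
$N$ back to the Thom class of $Y$. Since $s$ is homotopic to the zero
section, $[Y]$ is the Euler class:
\begin{equation}\label{euler}
[Y]=c_n^T(N).
\end{equation}

An element $t\in T$ acts on both moduli spaces by replacing $z$ with
$tz$. A $q$-differential $f(z)dz^q$ is then represented by the
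function
\begin{equation}\label{act}
(t\cdot f)(z)=t^{-q}f(t^{-1}z).
\end{equation}
For every $q\in\mb Z$ this is a unitary action on $\hs$. The induced
action on $\Gr_d(\hs)$ does not depend on $q$, and the maps $k_q$ and
$k$ are equivariant. Once $q$ is fixed, $F_n$ and the product line
bundles with fibers $\ell_m$ become equivariant bundles, and
\begin{equation}\label{weight}
c^T(\ell_m)=1-(q+m)u.
\end{equation}
Let $\psi$ be the equivariant first Chern class of the line bundle
over $\widehat{\mc M}_g$ with fiber $T_p^*C$. The covector $dz$
trivializes this bundle and $a\,dz=t^{-1}a\,d(tz)$, hence $\psi=-u$.
The analogous class on $\widehat{\mc F}_{g,h}$ is denoted by $\omega$;
for the same reason $\omega=-u$.

\subsection{Topology of Sato Grassmannian}
Schubert cells are labeled by sequences of integers $s_1>s_2>\cdots$
with $s_i=d-i$ for large $i$. The cell consists of the spaces $W$ with
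$\dim(W\cap V_m)=\#\{i:s_i\geq m\}$ for all $m$, and its closure is
the union of the cells whose sequences obey $s_i'\geq s_i$
\cite[\S7.3]{PS}. For $r\geq1$ let $Z_r$ be the Schubert cycle of the
partition $(1^r)$, that is, the closure of the cell with $s_i=d-i+1$
for $i\leq r$ and $s_i=d-i$ for $i>r$. Every sequence obeys
$s_i'\geq d-i$, so $Z_r$ is cut out by the single condition
$s_r'\geq d-r+1$, or $\dim(W\cap V_{d-r+1})\geq r$. The map
$W\to\hs/V_{d-r+1}$ has index $r-1$; thus
\begin{equation*}
Z_r=\Gr_d(\hs)\setminus X_{r-1}.
\end{equation*}
We put $Y_r=Z_r\setminus Z_{r+1}=X_r\setminus X_{r-1}$.

\begin{lem}\label{tube}
Let $n\geq1$ and $N_n=\Hom(F_n,\ell_{d-n})$. Over $X_{n-1}$ there is
an exact sequence of equivariant bundles
\begin{equation}\label{seq}
0\to F_{n-1}\to F_n\to\ell_{d-n}\to0.
\end{equation}
The set $Y_n$ has a tubular neighborhood $N_n|_{Y_n}\to X_n$, and
$[Y_n]=c_n^T(N_n)$.
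\end{lem}

\begin{proof}
Put $m=d-n$, and let $s(W):F_n(W)\to\ell_m$ be the orthogonal
projection. This is an invariant section of $N_n$. Since $W+V_m=\hs$
on $X_n$, we have $W+V_{m+1}=\hs$ exactly when $z^m\in W+V_{m+1}$,
that is, when $s(W)\neq0$. So the zero set of $s$ is $Y_n$, and on
$X_{n-1}$ the map $s$ gives (\ref{seq}).

For a finite-dimensional $A\subset V_{m+1}$ we regard a linear map
$\alpha:A\to\ell_m$ as an operator on $\hs$ that vanishes on
$A^\perp$. Then $\alpha z^m=0$ and $\alpha^2=0$. The operators
$1\pm\alpha$ are mutually inverse, fix $z^m$ and preserve $V_m$; hence
they preserve $X_n$ and the bundle $F_n$. For $W\in Y_n$ we can take
$A=F_n(W)$ and define
\begin{equation*}
\tau(W,\alpha)=(1+\alpha)W .
\end{equation*}
Here $z^m\notin W$, so $\tau$ maps $N_n|_{Y_n}$ into the open set
$U=\{W'\in X_n:z^m\notin W'\}$, and $F_n(\tau(W,\alpha))=(1+\alpha)A$
is the graph of $\alpha$. Conversely, for $W'\in U$ the subspace
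$F_n(W')\subset\ell_m\oplus V_{m+1}$ meets $\ell_m$ trivially. It is
therefore the graph of a unique map $\alpha:A\to\ell_m$ with
$A\subset V_{m+1}$, and $W=(1-\alpha)W'$ satisfies $F_n(W)=A$, so that
$W\in Y_n$. These two constructions are continuous, equivariant and
inverse to each other. Finally, $s(\tau(W,\alpha))$ sends $a+\alpha a$
to $\alpha a$; thus $s\circ\tau$ is the tautological section, and
(\ref{euler}) applies.
\end{proof}

By (\ref{thom}) the restriction $H_T^{2r}(X_n)\to H_T^{2r}(X_{n-1})$
is bijective for $n>r$. Homology commutes with increasing unions of
open sets and cohomology with complex coefficients is dual to it, so
all the restrictions
\begin{equation}\label{stable}
H_T^{2r}(\Gr_d(\hs))\to H_T^{2r}(X_n)\to H_T^{2r}(X_r),\qquad n\geq r,
\end{equation}
are bijective. Recall that the class dual to a singular cycle is
specified by deleting a subvariety of larger codimension that contains
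the singular points and taking the class of the remaining submanifold.
For $Z_r$ we delete $Z_{r+1}$. The Schubert class $C_r=[Z_r]$ is
therefore the unique class with\footnote{The definition by
finite-dimensional approximation, indicated in \cite{LS}, gives the
same class. Let $G\subset\Gr_d(\hs)$ be the finite-dimensional
Grassmannian of spaces $W$ with
$z^{-b}\hs_-\subset W\subset z^{b}\hs_-$, where $b>|d|+r+1$. The
operators $1\pm\alpha$ for $n=r$ preserve $G$, so $\tau$ restricts to
a tubular neighborhood of $Y_r\cap G$ in $X_r\cap G$, holomorphic
along the fibers. The complement $G\setminus X_r$ is a Schubert
variety of codimension $r+1$. Hence $C_r|_G$ is the usual equivariant
class of the Schubert variety $Z_r\cap G$.}
\begin{equation}\label{def}
C_r|_{X_r}=[Y_r].
\end{equation}
Its image in ordinary cohomology is denoted by $c_r$.

\section{Cohomological properties of Krichever map}

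Let $\mb E_q$ be the Hodge bundle over $\widehat{\mc M}_g$, with fiber
$H^0(C,K_C^{\otimes q})$; the circle changes the coordinate and leaves
the differential alone. We write $\Lambda_j^q=c_j^T(\mb E_q)$ and
$\lambda_j^q$ for the ordinary Chern classes, omitting $q$ when $q=1$.
Under the identification
$H_T^*(\widehat{\mc M}_g)=H^*(\mc M_{g,1})$ the classes $\psi$ and
$\Lambda_j^q$ become the usual psi-class and lambda-classes. For $q>1$
it is understood that $g\geq2$, so that $\mb E_q$ has rank $d_q$. The
complete and the elementary symmetric polynomials are denoted by $h_m$
and $e_m$; on an empty list they equal $1$ for $m=0$ and $0$ for
$m>0$.

\begin{thm}[Liou--Schwarz]\label{main}
Let $q>1$. If $1\leq r\leq d_q$, then
\begin{equation}\label{q1}
k_q^*C_r=(-1)^r\sum_{j+m=r}(-1)^mh_m(q,q+1,\dots,q+d_q-r)\psi^m\Lambda_j^q.
\end{equation}
If $r>d_q$, then
\begin{equation}\label{q2}
k_q^*C_r=(-1)^r\sum_{j+m=r}e_m(q-1,q-2,\dots,q-r+d_q+1)\psi^m\Lambda_j^q=0.
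\end{equation}
\end{thm}

We first calculate $C_r$ on $X_n$, for any $d$ and any $q$ in
(\ref{act}).

\begin{lem}\label{key}
If $r>n$, then $C_r|_{X_n}=0$. If $1\leq r\leq n$, then
\begin{equation}\label{univ}
C_r|_{X_n}=(-1)^r\sum_{j+m=r}h_m(q+d-n,\dots,q+d-r)\,u^m\,c_j^T(F_n).
\end{equation}
\end{lem}

\begin{proof}
For $r>n$ we have $X_n\subset X_r\setminus Y_r$, where $[Y_r]$
vanishes. Let $r\leq n$. By (\ref{weight}) the sum in (\ref{univ}) is
the component of degree $2r$ of
\begin{equation*}
c^T(F_n)\Big/\prod_{i=r}^nc^T(\ell_{d-i}).
\end{equation*}
By (\ref{stable}) it is enough to check (\ref{univ}) on $X_r$. There
the sequences (\ref{seq}) and the Whitney formula reduce this quotient
to $c^T(F_r)/(1+y)$, where $y=c_1^T(\ell_{d-r})$. The right-hand side
of (\ref{univ}) becomes
\begin{equation*}
\sum_{j=0}^r(-1)^jc_j^T(F_r)\,y^{r-j}=c_r^T(F_r^\vee\otimes\ell_{d-r})
=c_r^T(N_r),
\end{equation*}
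which equals $C_r|_{X_r}$ by Lemma \ref{tube} and (\ref{def}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $d=d_q$. Since $q(2g-2)>2g-2$, we have
$H^1(C,K_C^{\otimes q})=0$. By (\ref{coh}) the map $k_q$ takes values
in $X_d$, and $k_q^*F_d=\mb E_q$; this identification is equivariant
for the action (\ref{act}). Lemma \ref{key} with $n=d$ and $u=-\psi$
gives (\ref{q1}), and it gives $k_q^*C_r=0$ for $r>d$. The sum in
(\ref{q2}) is zero too: $e_m$ has $r-d-1$ arguments and $\mb E_q$ has
rank $d$, so a nonzero term would require $j+m\leq r-1$.
\end{proof}

The passage to ordinary cohomology sends $u$ to zero, whence:

\begin{cor}
For $q>1$ we have $k_q^*c_r=(-1)^r\lambda_r^q$; this class is zero for
$r>d_q$.
\end{cor}

The other two cases differ only in the choice of $n$ and $q$.

\begin{thm}[Liou--Schwarz]\label{one}
For $1\leq r\leq g$,
\begin{equation*}
k_1^*C_r=(-1)^r\sum_{j+m=r}(-1)^mh_m(1,2,\dots,g-r)\psi^m\Lambda_j,
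\qquad k_1^*c_r=(-1)^r\lambda_r.
\end{equation*}
For $r>g$ both $k_1^*C_r$ and $k_1^*c_r$ vanish.
\end{thm}

\begin{proof}
Now $d=g-1$. We have $H^1(C,K_C(p))=0$, and
$H^0(C,K_C(p))=H^0(C,K_C)$ by the residue theorem. By (\ref{coh}) the
map $k_1$ takes values in $X_g$ and $k_1^*F_g=\mb E_1$. Apply Lemma
\ref{key} with $n=g$, $q=1$. The arguments of $h_m$ are
$0,1,\dots,g-r$, and the zero can be omitted.
\end{proof}

For $h>2g-2$ the spaces $H^0(C,L)$ form an equivariant bundle $\mc P$
of rank $d=h-g+1$ over $\widehat{\mc F}_{g,h}$. Let $P_j$ and $p_j$ be
its equivariant and ordinary Chern classes.

\begin{thm}[Liou--Schwarz]\label{line}
Let $h>2g-2$. For $1\leq r\leq d$,
\begin{equation*}
k^*C_r=(-1)^r\sum_{j+m=r}(-1)^mh_m(1,2,\dots,d-r)\omega^mP_j,
\qquad k^*c_r=(-1)^rp_r.
\end{equation*}
For $r>d$ both $k^*C_r$ and $k^*c_r$ vanish.
\end{thm}

\begin{proof}
Since $H^1(C,L)=0$, the map $k$ takes values in $X_d$, and
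$k^*F_d=\mc P$ for the action (\ref{act}) with $q=0$. Apply Lemma
\ref{key} with $n=d$, $q=0$ and $u=-\omega$.
\end{proof}

In the ranges where Theorems \ref{one} and \ref{line} give zero,
\cite{LS} records sums involving $e_m(1,\dots,r-g-1)\Lambda_j$ and
$e_m(1,\dots,r-d-1)P_j$ with $j+m=r$. These vanish term by term, by
the count used for (\ref{q2}).

In fact the vanishing begins at $r=g+1$ for every degree $h$. The
bundle $L(-(d-g)p)$ has degree $2g-1$, so by (\ref{coh}) the image of
$k$ always lies in $X_g$, and Lemma \ref{key} gives $k^*C_r=0$ for
$r>g$. In particular, the right-hand side of (\ref{q1}) is zero for
$g<r\leq d_q$. (For $q=1$, Schubert cycles that miss the image of the
Krichever map were used in this way to produce relations in
\cite{LS3}.)

\begin{thebibliography}{99}\large

\bibitem{And} Anderson, D.: Infinite flags and Schubert polynomials.
arXiv:2105.11404.

\bibitem{AB} Atiyah, M.F., Bott, R.: The Yang--Mills equations over
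Riemann surfaces. Philos. Trans. Roy. Soc. London Ser. A 308, 523--615
(1983).

\bibitem{AS} Atiyah, M.F., Segal, G.: Twisted K-theory and cohomology.
arXiv:math/0510674.

\bibitem{FR} Feh\'er, L., Rim\'anyi, R.: Calculation of Thom
polynomials for group actions. arXiv:math/0009085.

\bibitem{Ko} Koschorke, U.: Infinite dimensional K-theory and
characteristic classes of Fredholm bundle maps. Global Analysis, Proc.
Sympos. Pure Math. 15, 95--133, Amer. Math. Soc., Providence, RI
(1970).

\bibitem{LLS} Lam, T., Lee, S.J., Shimozono, M.: Back stable Schubert
calculus. arXiv:1806.11233.

\bibitem{LS} Liou, J.-M., Schwarz, A.: Moduli spaces and Grassmannian.
arXiv:1111.1649.

\bibitem{LS2} Liou, J.-M., Schwarz, A.: Equivariant cohomology of
infinite-dimensional Grassmannian and shifted Schur functions.
arXiv:1201.2554.

\bibitem{LS3} Liou, J.-M., Schwarz, A.: Weierstrass cycles in moduli
spaces and the Krichever map. arXiv:1207.0530.

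\bibitem{MS} Milnor, J., Stasheff, J.: Characteristic Classes. Ann. of
Math. Studies 76, Princeton University Press, Princeton, NJ (1974).

\bibitem{PS} Pressley, A., Segal, G.: Loop Groups. Oxford University
Press, Oxford (1986).

\bibitem{SW} Segal, G., Wilson, G.: Loop groups and equations of KdV
type. Publ. Math. IH\'ES 61, 5--65 (1985).

\end{thebibliography}

\end{document}
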